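\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\real{\mathbb{R}}
\def\compl{\mathbb{C}}
\def\En{\mathcal{E}}
\def\Tr{\mathcal{T}}
\def\Po{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Inverse problem on polyhedra]{On the inverse conductivity problem for two-dimensional polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact two-dimensional polyhedron, in which any number of faces may meet along an edge, with a measurable anisotropic conductivity of constant determinant on each face. Under an explicit condition on the welding of the faces, and a sharp bound on the contrast, we prove that the Dirichlet-to-Neumann operator on an arbitrarily small boundary arc determines $X$ and the conductivity up to a change of variables. In particular, a generic piecewise smooth Riemannian polyhedron is determined, up to conformal equivalence, among all Riemannian polyhedra. We also prove uniqueness among generic piecewise flat polyhedra.
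\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a \emph{polyhedron}, i.e.\ a finite connected simplicial complex which is the union of its triangles (\emph{faces}) and whose vertices have connected links. A \emph{conductivity} $\sigma$ is given on each face $T$, in affine coordinates, by a bounded, measurable, uniformly positive symmetric matrix. We assume that the \emph{weight} $c_T=\sqrt{\det\sigma}$ is constant on $T$. Weight one corresponds to the Laplacian of an arbitrary measurable metric $g$, through $\sigma=\sqrt{\det g}\,g^{-1}$.

Let $H^1(X)$ consist of the functions which are $H^1$ on each face and have matching traces on the edges. Let $\Gamma$ be a \emph{free} edge, i.e.\ an edge of only one face. After a subdivision it is as short as we like. The Dirichlet-to-Neumann operator is defined by
\begin{equation}\label{dn}
\langle\Lambda_\sigma f,f\rangle=\min\Big\{\int_X\sigma\nabla u\cdot\nabla u\;:\;u\in H^1(X),\ u|_\Gamma=f\Big\},\qquad f\in H^{1/2}(\Gamma).
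\end{equation}

The minimizer is the potential in a thin-walled conductor, such as a honeycomb or a foam, when the voltage $f$ is imposed on $\Gamma$ and the rest is insulated. Along the edges it obeys Kirchhoff's law. We ask whether $\Lambda_\sigma$ determines $X$ and $\sigma$.

For a plane domain this is Calder\'on's problem \cite{C}. It was solved in \cite{No}, \cite{Na}, \cite{AP} for isotropic conductivities, and in \cite{Sy}, \cite{ALP}, up to a change of variables, for anisotropic ones. Henkin and Santacesaria \cite{HS} gave a reconstruction procedure for plane domains of any topology. Unknown surfaces were determined by Lassas and Uhlmann \cite{LU}, Belishev \cite{Be}, and Henkin and Michel \cite{HM1}; see \cite{GT}, \cite{CLT} for surfaces with a potential. Recently, data on a small part of the boundary were shown to suffice for measurable isotropic conductivities in the plane \cite{Ha}, and for smooth metrics in higher dimensions \cite{OA}. For singular spaces we know of the results of Henkin and Michel on nodal curves \cite{HM2}, whose singularities are isolated points, and of Kirpichnikova and Kurylev on Riemannian polyhedra \cite{KK}, which use data at all frequencies.

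A new obstacle appears where three or more faces meet. From one face we observe only the \emph{sum} of the currents entering the others. Unique continuation can also fail: on three half-planes glued along their boundary, the function equal to $0$, $y$ and $-y$ respectively is harmonic. Whole handles can be hidden in this way (Remark \ref{sharp}). The aim of this article is to show that such examples are exceptional.

Let $e$ be an oriented edge of $m$ faces. In each of them choose an isothermal coordinate $z_j$, $0\le j<m$, with values in the upper half-plane, whose restriction $t_j$ to $e$ is real and increasing. By reflection, $t_j$ is locally unique up to a real-analytic diffeomorphism. The maps $t_j\circ t_k^{-1}$ are the \emph{welding maps}. We call an interior point of $e$ \emph{non-degenerate} if, on every arc of $e$ sufficiently close to it, a relation
\begin{equation}\label{abel}
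f_0(t_0)+\dots+f_{m-1}(t_{m-1})=0,\qquad f_j\ \text{real-analytic},
\end{equation}
in which one $f_j$ is constant has all $f_j$ constant. This is automatic for $m\le2$. For $m=3$ it says that the welding maps are nowhere analytic near the point. Interior points of faces are also called non-degenerate.

\begin{theo}\label{main}
Let $(X,\sigma)$ and $(X',\sigma')$ have a common free edge $\Gamma$, and let all their weights lie in an interval $[c,2c)$. Suppose that the non-degenerate points of $X$ form a connected set.

If $\Lambda_\sigma=\Lambda_{\sigma'}$, then there is a homeomorphism $F:X\to X'$ such that $F|_\Gamma=\mathrm{Id}$ and $F_*\sigma=\sigma'$.
\end{theo}

The last equality means that, outside a finite set, $F$ preserves the weights and is conformal in isothermal coordinates (it is an isomorphism in the sense of Section \ref{s2}). Nothing is assumed about the topology or the welding maps of $X'$. The hypothesis on $X$ holds as soon as each edge contains one non-degenerate point, and this is the typical case.

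\begin{theo}\label{gen}
Fix a polyhedron $X$, and give the $C^\infty$ topology to either of the following spaces:
\begin{enumerate}
\item the families of smooth metrics on the closed faces which agree along the edges;
\item the continuous maps $X\to\real^3$ which are smooth immersions of each closed face.
\end{enumerate}
For a residual set of metrics (given or induced), every point which is not a vertex is non-degenerate.
\end{theo}

Thus a generic homogeneous thin-walled structure is determined, among all homogeneous ones, by measurements on one short arc.

A \emph{piecewise flat} polyhedron is made of Euclidean triangles of weight one, glued isometrically. Its welding maps are analytic, but we can use vertices in place of edges. Call a vertex a \emph{corner} if its link consists of two points joined by $m\ge3$ otherwise disjoint paths.

\begin{theo}\label{flat}
Let $X$ and $X'$ be piecewise flat, with a common free edge $\Gamma$. Suppose that at each of their vertices the angles are linearly independent over $\mathbb Q$, and that the corners and non-degenerate points of $X$ form a connected set. If $\Lambda_\sigma=\Lambda_{\sigma'}$, the conclusion of Theorem \ref{main} holds.
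\end{theo}

The connectedness holds for every complex which is a barycentric subdivision. The condition on the angles holds for almost all edge lengths, since the angles at a vertex can be varied independently through the opposite edges.

As in \cite{LU} and \cite{LTU}, we continue an identification of $X$ with $X'$ by means of Green functions. The new step is the crossing of a junction. We show that the Green function on one face gives a functional equation for the welding maps of the hidden faces. These maps are not analytic, but the equation extends to an analytic manifold of least dimension containing a piece of their joint graph. There the hidden faces produce different logarithmic singularities, and so they can be separated. The same lack of analyticity restores unique continuation. The proof follows the diagram
$$\Lambda_\sigma\to\left\{\begin{array}{c}\text{Green function}\\ \text{on one face}\end{array}\right\}\to\left\{\begin{array}{c}\text{adjacent faces}\\ \text{and weldings}\end{array}\right\}\to\left\{\begin{array}{c}\text{Green function}\\ \text{on these faces}\end{array}\right\}\to\cdots$$

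\begin{rem}\label{sharp}
Neither hypothesis of Theorem \ref{main} can be dropped. Take a double cover of the unit disc with $2g+2$ branch points, and glue both of its boundary circles, by the projection, to the annulus $1\le|z|\le2$. Use weight one, and let $\Gamma$ lie on the outer circle. The minimizer in \eqref{dn} is invariant under the exchange of sheets. Hence, for every genus $g$, we get the operator $\Lambda$ of the disc $|z|\le2$ with conductivity $2$ on $|z|<1$ and $1$ elsewhere. This disc has no degenerate edge points, so $[c,2c)$ cannot be replaced by $[c,2c]$.
\end{rem}

\begin{rem}
We prove uniqueness and do not give a reconstruction algorithm. The constancy of $\det\sigma$ on each face is essential to the method; variable weights are not treated.
\end{rem}

\section{Isothermal coordinates and unique continuation}\label{s2}

A point is \emph{regular} if it is interior to a face, or to an edge of exactly two faces of equal weight. The other points, except the vertices, are \emph{singular}. By solving the Beltrami equation \cite{Ah}, we find near a regular point a quasiconformal coordinate in which $\sigma$ is a constant scalar.

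Glue $m$ copies of $\{|z|<1,\ \mathrm{Im}\,z\ge0\}$, the \emph{pages}, along their real diameter, the \emph{spine}. A \emph{book} is an open subset of $X$ identified with this model in one of two ways:
\begin{itemize}
\item by a bi-Lipschitz chart, about an interior point of an edge or (in Theorem \ref{flat}) a corner;
\item by a quasiconformal chart, with $m=2$, about a regular point.
\end{itemize}
In the second case any quasicircle through the point can provide the spine. Each page has a weight $c_j$ and an isothermal coordinate $z_j$ as in the introduction, in which its energy is $c_j\int|\nabla u|^2$. The welding maps are locally quasisymmetric, so they preserve compactly supported $H^{1/2}$ functions. An \emph{open page} is a page without the spine.

An \emph{isomorphism} is a homeomorphism between open sets which locally, for suitable books, sends spine to spine and pages conformally to pages of the same weight. A function is \emph{harmonic} if it is locally $H^1$ and $\int\sigma\nabla u\cdot\nabla\phi=0$ for all $\phi\in H^1$ with compact support in its domain. Isomorphisms preserve harmonic functions.

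We write $X^*$ for the set of non-degenerate points. In the setting of Theorem \ref{flat} we add the corners to it.

\begin{prop}\label{ucp}
Let $U$ be open with $U\cap X^*$ connected, and let $N$ be a finite set containing no vertex. A harmonic function on $U\setminus N$ which vanishes on a non-empty open set vanishes identically.
\end{prop}

\begin{proof}
The set $(U\cap X^*)\setminus N$ is connected and dense in $U$. We show that the points near which $u=0$ form a closed subset of it. In a small book about a limit point $p$, the function $u$ vanishes on an open subset of some page, say page $0$, hence on that page. By reflection, $u=\mathrm{Im}\,f_j(z_j)$ near the spine on page $j$, with $f_j$ real-analytic and $f_0=0$. For a smooth test function $\phi$, Green's formula gives
$$0=\sum_jc_j\int\nabla u\cdot\nabla\phi=-\int_{\text{spine}}\phi\;d\Big(\sum_jc_jf_j(t_j)\Big).$$
So $\sum c_jf_j(t_j)$ is constant. If $p$ is non-degenerate, all $f_j$ are constant near $p$, and $u=0$ there.

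If $p$ is a corner whose pages have angles $\theta_j$, we can take $t_j=\pm r^{\pi/\theta_j}$, with $r$ the distance to $p$. The exponents $n\pi/\theta_j$, $n\ge1$, are all different, so again all $f_j$ are constant.
\end{proof}

We now glue the same triangle $E$, with conductivity $cI$, to $X$ and $X'$ along $\Gamma$ (with $c=1$ in Theorem \ref{flat}). Call the results $Y$ and $Y'$. The set $Y^*$ is still connected. Fix a closed disc $K$ in the interior $E^\circ$ of $E$, and give $H^1(Y)$ the squared Hilbert norm
$$\En(u)=\int_Y\sigma\nabla u\cdot\nabla u+\int_Ku^2 .$$

Volume doubling and the Poincar\'e inequality hold on $Y$, so the Green function $G$ of $\En$ has the following standard properties (see \cite[Ch.~5--7]{EF} and \cite{St}). It is a symmetric continuous map $Y\times Y\to(0,+\infty]$, \emph{infinite exactly on the diagonal}. The function $G(\cdot,y)$ is harmonic outside $K\cup\{y\}$. In an isothermal disc of weight $c_0$ disjoint from $K$, the function $G(x,y)+(2\pi c_0)^{-1}\log|x-y|$ is real-analytic.

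For bounded $\phi$ supported in $E$ we have $\iint G\,\phi\otimes\phi=\max_u(2\int\phi u-\En(u))$. This depends on $X$ only through $\Lambda_\sigma$. Hence $\Lambda_\sigma=\Lambda_{\sigma'}$ implies
\begin{equation}\label{start}
G=G'\quad\text{on }E^\circ\times E^\circ .
\end{equation}

\section{A functional equation for the welding maps}\label{s3}

Let $Q$ be an open upper half-disc with base $J\subset\real$. Throughout this section $Q$ is embedded conformally in the regular parts of both $Y\setminus K$ and $Y'\setminus K$, and
\begin{equation}\label{GQ}
G=G'\quad\text{on }Q\times Q .
\end{equation}
The roles of $Y$ and $Y'$ may be exchanged in all statements of the section.

\begin{lem}\label{ext}
For $v\in H^1_{\rm loc}(Q)$, the number $\inf\{\En(u):u|_Q=v\}\in[0,+\infty]$ is the same for $Y$ and $Y'$. Consequently, so is
$$\Tr(f)=\inf\{\En(u):u|_Q\text{ has trace }f\text{ on }J\}.$$
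\end{lem}

\begin{proof}
The potentials $G\phi$, $\phi\in C_c^\infty(Q)$, satisfy $\En(G\phi,u)=\int_Q\phi u$. They are therefore dense in the orthogonal complement of $\{u:u|_Q=0\}$. By the Riesz theorem the first infimum equals $\sup_\phi\big(2\int\phi v-\iint G\,\phi\otimes\phi\big)$.
\end{proof}

Suppose from now on that $\overline Q$ lies in page $0$ of a book $B\subset Y\setminus K$ and of a book $B'\subset Y'\setminus K$, with $J$ in both spines. Use the coordinate of $Q$ on both pages, so that $t_0=t_0'=x\in J$. By \eqref{GQ}, $c_0=c'_0$. Put
\begin{align*}
s=(s_i)&=(x,\,t_1,\dots,t_{m-1},\,t'_1,\dots,t'_{m'-1}),\\
(a_i)&=(0,\,c_1,\dots,c_{m-1},\,-c'_1,\dots,-c'_{m'-1}).
\end{align*}
The $s_i$ are continuous, strictly increasing functions of $x$.

\begin{prop}\label{feq}
Each interior point of $J$ lies in an open interval $I$ such that
\begin{equation}\label{log}
\sum_ia_i\log|s_i(x)-s_i(y)|=A(s(x),s(y)),\qquad x,y\in I,\ x<y,
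\end{equation}
where $A$ is real-analytic on $W\times W$, $W=\prod_is_i(I)$.
\end{prop}

\begin{proof}
We compute the kernel of $\Tr$ in $Y$. Let $I_0$ be a small interval about the point. On page $j$ choose a cut-off $\chi_j$, smooth in $z_j$, equal to $1$ near $t_j(\overline{I_0})$, and supported in a half-disc with base inside $t_j(J)$. For $f\in C_c^\infty(I_0)$, let $\Po_jf$ be the Poisson integral of $f\circ t_j^{-1}$ in the upper half-plane. Set $w_f=\chi_j\Po_jf$ on page $j$ and $w_f=0$ elsewhere. Then $w_f\in H^1(Y)$ has trace $f$. Hence
$$\Tr(f,g)=\En(w_f,w_g)-\En(\Pi w_f,\Pi w_g),$$
where $\Pi$ is the orthogonal projection onto $V=\{u:u|_J=0\}$.

With $k(z,t)$ the Poisson kernel, we have
$$\Delta(\chi_j\Po_jf)=\int R_j(\cdot,t_j(x))f(x)\,dt_j(x),\qquad R_j(\cdot,t)=[\Delta,\chi_j]\,k(\cdot,t).$$
Since $\nabla\chi_j=0$ near $t_j(\overline{I_0})$, the map $t\mapsto R_j(\cdot,t)\in L^2$ is real-analytic there. For $v\in V$,
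$$\En(w_f,v)=-\sum_jc_j\int v\,\Delta(\chi_j\Po_jf).$$
It follows that $\Pi w_f=\sum_j\int\rho_j(t_j)f\,dt_j$, with real-analytic $V$-valued functions $\rho_j$.

If $f$ and $g$ have disjoint supports, Green's formula gives
$$\En(w_f,w_g)=-\sum_j\frac{c_j}{\pi}\iint\frac{f(x)g(y)\,dt_j(x)\,dt_j(y)}{(t_j(x)-t_j(y))^2}-\sum_jc_j\int\chi_j\Po_jg\;\Delta(\chi_j\Po_jf).$$
The last integrals are over $\operatorname{supp}\nabla\chi_j$, so their kernels are analytic in $(t_j(x),t_j(y))$. Integrating by parts in $x$ and $y$, we get
$$-\pi\,\Tr(f,g)=\iint\Psi(x,y)\,df(x)\,dg(y),$$
where
$$\Psi=\sum_jc_j\log|t_j(x)-t_j(y)|+\sum_{j,k}A_{jk}(t_j(x),t_k(y))$$
and the $A_{jk}$ are real-analytic.

The same computation in $Y'$ gives a function $\Psi'$. By Lemma \ref{ext}, $H=\Psi-\Psi'$ satisfies $\partial_x\partial_yH=0$ for $x<y$. Take $I=(x_1,y_1)\Subset I_0$ containing the given point. For $x<y$ in $I$,
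$$H(x,y)=H(x,y_1)+H(x_1,y)-H(x_1,y_1).$$
The right side is the value at $(s(x),s(y))$ of an analytic function on $W\times W$. This proves \eqref{log}.
\end{proof}

The next lemma solves \eqref{log}. Its viewpoint is borrowed from web geometry, where \eqref{abel} is called an abelian relation \cite{PP}.

\begin{lem}\label{web}
If \eqref{log} holds, there are a subinterval of $I$ and a partition of the indices into classes such that:
\begin{enumerate}
\item for $i,j$ in one class, $s_j=h_{ij}(s_i)$ on the subinterval, with $h_{ij}$ real-analytic and $h_{ij}'>0$;
\item the sum of the $a_i$ over each class is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Among the connected real-analytic submanifolds of $W$ (not necessarily closed) which contain an open arc of the curve $s(I)$, choose one, $Z$, of least dimension. Call the arc $\gamma$. We claim:

\smallskip
$(*)$ \emph{An analytic function $\phi$ on a connected open subset of $Z$ which vanishes on a subarc of $\gamma$ vanishes identically.}
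\smallskip

Indeed, $d\phi=0$ on the subarc, for otherwise $\{\phi=0\}$ would provide a submanifold of lower dimension. Applying this repeatedly to the partial derivatives of $\phi$ in a chart, we see that $\phi$ vanishes to infinite order. This proves $(*)$.

Regard the $s_i$ as coordinate functions restricted to $Z$. None of them is constant, so the condition $ds_i\wedge ds_j\equiv0$ on $Z$ is an equivalence relation $i\sim j$. By $(*)$ there is $w_0\in\gamma$ at which all $ds_i$, and all $ds_i\wedge ds_j$ with $i\not\sim j$, are non-zero. Near $w_0$ we obtain (1).

Consider on $Z\times Z$ the function
$$L(w,w')=\sum_ia_i\log|s_i(w)-s_i(w')|-A(w,w').$$
Fix $x<y$ with $s(x),s(y)\in\gamma$. By \eqref{log} and $(*)$, used first in $w$ and then in $w'$, $L$ vanishes near $(s(x),s(y))$. The form $\prod_i(s_i(w)-s_i(w'))\,d_wL$ is analytic on the connected manifold $Z\times Z$, so it is zero. Thus $L(\cdot,w_0)$ is locally constant outside the hypersurfaces $Z_i=\{s_i=s_i(w_0)\}$.

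Near $w_0$, the hypersurfaces $Z_i$ and $Z_j$ coincide if $i\sim j$ and are transversal otherwise. Given $i$, we can therefore find a point of $Z_i$ near $w_0$ which lies on no $Z_j$ with $j\not\sim i$. Near this point
$$L(w,w_0)=\Big(\sum_{j\sim i}a_j\Big)\log|s_i(w)-s_i(w_0)|+O(1),$$
and the left side is constant on each side of $Z_i$. This gives (2).
\end{proof}

\begin{prop}\label{match}
We have $\sum_jc_j=\sum_kc'_k$. If $m\le2$, or if $J$ consists of non-degenerate points of $Y$, then near some point of $J$ the identity of $Q$ extends to an isomorphism from a book in $Y$ to a book in $Y'$.
\end{prop}

\begin{proof}
The first assertion follows by summing (2) over the classes. Under the further hypothesis, a class contains at most one of $t_1,\dots,t_{m-1}$, since $t_j-h(t_k)=0$ is a relation \eqref{abel} with $f_0=0$. By (2), a class containing none of them contains no $t'_k$ with $k\ge1$. A class containing $t_j$ contains some $t'_k$ whose weights add up to $c_j$. As all weights lie in $[c,2c)$, there is exactly one such $k$, and $c'_k=c_j$.

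We have obtained a bijection $j\mapsto k$ with $t'_k=h_j(t_j)$. The holomorphic extensions $z'_k=h_j(z_j)$ agree on the spine and define the isomorphism.
\end{proof}

\section{Determination of the polyhedron}

A \emph{partial isomorphism} is a pair $(U,F)$ in which $U\supset E^\circ$ is open in $Y$, the set $U\cap Y^*$ is connected, and $F$ is an isomorphism of $U$ onto an open subset of $Y'$ with $F|_{E^\circ}=\mathrm{Id}$. By Zorn's lemma there is a maximal one, which we fix.

\begin{lem}\label{glue}
\emph{(a)} $F$ extends to a homeomorphism $\overline U\to\overline{F(U)}$, and
\begin{equation}\label{GF}
G'(Fx,Fy)=G(x,y),\qquad x,y\in\overline U .
\end{equation}
\emph{(b)} Let $U_1\subset Y\setminus K$ be open with $U_1\cap Y^*$ connected. Let $F_1$ be an isomorphism of $U_1$ onto an open subset of $Y'\setminus K$. If $F_1=F$ on a non-empty open subset of $U\cap U_1$, then $U_1\subset U$.
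\end{lem}

\begin{proof}
(a) By \eqref{start} and Proposition \ref{ucp}, applied to the difference of the two sides first in $x$ and then in $y$, \eqref{GF} holds in $U$ away from the vertices. By continuity it holds in $U$. The Green functions tend to infinity exactly when their arguments approach each other. So $F$ and $F^{-1}$ are uniformly continuous, and they extend to the closures.

(b) For all but finitely many $y\in U$, Proposition \ref{ucp} on $U_1$ gives $G'(F_1x,Fy)=G(x,y)$ away from the poles. By continuity this holds on $U_1\times U$. Hence $F_1x=Fy$ if and only if $x=y$. So $F$ and $F_1$ define a partial isomorphism on $U\cup U_1$, and we conclude by maximality.
\end{proof}

Let $P$ be the finite set of points of $\overline U$ which are not vertices but are sent to vertices. We write $p'=F(p)$.

\begin{lem}\label{reg}
Let $p\in\overline U$, and suppose that neither $p$ nor $p'$ is a vertex. If one of them is regular, then both are, and $p\in U$.
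\end{lem}

\begin{proof}
This is clear for $p\in U$. Let $p\notin U$, so that $p,p'\notin K$, and suppose that $p$ is regular. Take an isothermal disc $D$ about $p$. For a vector $\xi\ne0$, the function $y\mapsto\xi\cdot\nabla_xG(p,y)$ is analytic in $D\setminus\{p\}$ and has a pole at $p$. So it does not vanish identically on $U\cap D$. Hence there are $y_1,y_2\in U$ such that $\Theta=(G(\cdot,y_1),G(\cdot,y_2))$ is an analytic chart at $p$. On a small book $B'$ about $p'$ put
$$\Phi=\Theta^{-1}\circ\big(G'(\cdot,Fy_1),G'(\cdot,Fy_2)\big):B'\to D.$$
This map is continuous, is real-analytic at regular points, and equals $F^{-1}$ on $B'\cap F(U)$.

Let $S=B'$ if $p'$ is regular. Otherwise let $S$ be an open page of $B'$ meeting $F(U)$. By analytic continuation $\Phi$ is holomorphic or antiholomorphic on $S$, and $G(\Phi x,\Phi y)=G'(x,y)$ on $S\times S$. By continuity the identity holds on the closure of $S$ in $B'$, so $\Phi$ is injective there. If $p'$ is regular, Lemma \ref{glue}(b) applied to $\Phi^{-1}$ gives $p\in U$, a contradiction.

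Let $p'$ be singular. Take a half-disc $Q\subset S$, relatively compact in $B'$, with base $J$ on the spine. Then \eqref{GQ} holds for $Q$ and $\Phi(Q)$. Functions in $H^1(Q)$ extend boundedly to $H^1(Y')$, hence to $H^1(Y)$ by Lemma \ref{ext}. After subtracting a constant and cutting off in $D$, we see that functions with finite Dirichlet integral on the Jordan domain $\Phi(Q)$ extend to the plane with comparable Dirichlet integral. A Jordan domain with this property is a quasidisc (\cite{VGL}; see also \cite{GH}). Therefore $\Phi(J)$ is locally the spine of a book in $Y$ with two pages of equal weight. By Proposition \ref{match}, applied to a smaller half-disc, $B'$ also has two pages of equal weight. This is again a contradiction.

The last argument is symmetric in $Y$ and $Y'$, so it also excludes the case in which $p'$ is regular and $p$ is singular.
\end{proof}

A \emph{sector} at $p'$ is a component of the regular part of a small conical neighbourhood of $p'$. At a singular point the sectors are the open pages.

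\begin{lem}\label{page}
Let $p\in\overline U\setminus U$ be a singular point outside $P$, or (in Theorem \ref{flat}) a corner. Let $B$ be a small book about $p$.

\emph{(a)} An open page $S$ of $B$ which meets $U$ is contained in $U$. It is sent into a sector at $p'$ bounded by two distinct singular rays. In isothermal coordinates, $F|_S$ extends to a conformal map of a full neighbourhood of $p$.

\emph{(b)} If $p$ is singular, some open page of $B$ does not meet $U$.
\end{lem}

\begin{proof}
(a) Choose $B$ so that $B\setminus\{p\}$ contains no vertex and no point of $P$. By Lemma \ref{reg}, $U\cap S$ is closed in $S$, so $S\subset U$. By the same lemma, $F(S)$ lies in one sector $S'$, and the spine, apart from $p$, is sent to singular points. The image of the spine is an arc through $p'$ in $\partial S'$, so $S'$ has two distinct sides. In isothermal coordinates $F|_S$ is thus injective, conformal, and continuous and real on the real axis. Schwarz reflection finishes the proof.

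(b) Otherwise, by (a) and injectivity, the pages at $p$ are sent to distinct pages at $p'$ with the same weights. The total weights are equal by Proposition \ref{match}, so there are no other pages at $p'$. Hence $F$ is an isomorphism near $p$. Adding a small neighbourhood of $p$ to $U$ only adds limit points of $U\cap Y^*$. It thus gives a larger partial isomorphism, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $p\in Y^*\setminus P$ lies in $\overline U\setminus U$. It is singular by Lemma \ref{reg}. Take a small book $B\subset Y^*$ about $p$. One of its open pages meets $U$, so by Lemma \ref{page}(a) and \eqref{GF} we are in the setting of Section \ref{s3}. Proposition \ref{match} extends $F$ from this page to a book about some point of the spine. By Lemma \ref{glue}(b) this book lies in $U$. Then every open page of $B$ meets $U$, contrary to Lemma \ref{page}(b).

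Since $Y^*\setminus P$ is connected, it is contained in $U$. Therefore $\overline U=Y$. By Lemma \ref{page}(b), $U$ also contains all singular points outside $P$, so $Y\setminus U$ is finite. The set $F(U)$ is open and closed in $Y'\setminus F(Y\setminus U)$, which is connected. Thus $F$ is a homeomorphism of $Y$ onto $Y'$. It is the identity on $E$, so it restricts to the required map $X\to X'$.
\end{proof}

\subsection{Piecewise flat polyhedra}
To cross a corner we first recover its link from the lengths of paths, in the spirit of \cite{GS}.

\begin{proof}[Proof of Theorem \ref{flat}]
The preceding proof applies once we show that no corner $p$ lies in $\overline U\setminus U$. Suppose that one does, and let page $0$ be a page as in Lemma \ref{page}(a).

Near $p$ and $p'$ the polyhedra are cones over metric graphs $\mathcal L$ and $\mathcal L'$, whose edge lengths are the angles. Replacing the radius $r$ by $r^\lambda$ and multiplying all angles by $\lambda$ is a conformal change. So we may assume that page $0$ and its image sector both have angle $\pi$. After a dilation, $F$ is given on page $0$ by a holomorphic function $h(z)=z+O(z^2)$, real on $\real$. The two sides of the page give two points $v_\pm$ in each link. In $\mathcal L$ they are joined by paths of lengths $\theta_0=\pi,\theta_1,\dots,\theta_{m-1}$, whose ratios are irrational.

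\emph{The links agree.} Let $f\in C_c^\infty(\real\setminus\{0\})$. As $\varepsilon\to0$, $\Tr(f(\cdot/\varepsilon))$ tends to the least energy on the infinite cone of a function equal to $f$ on the two rays. Indeed, with the variable $\log r$ the cone is the cylinder $\real\times\mathcal L$. The upper bound follows by using compactly supported competitors, and the lower bound by weak compactness. The same holds in $Y'$, since $h(\varepsilon z)/\varepsilon\to z$. By Lemma \ref{ext} the two limits agree.

Taking the Fourier transform in $\log r$, we find $M(\kappa)=M'(\kappa)$. Here $M$ and $M'$ are the $2\times2$ Dirichlet-to-Neumann matrices at $v_\pm$ of $-d^2/d\theta^2+\kappa^2$ on the two links. They are sums over the components of the link minus $\{v_\pm\}$, and
$$M_{+-}(\kappa)=-\sum_j\frac{\kappa}{\sinh\kappa\theta_j}.$$
In particular $p'$ is a vertex: at an edge point all paths would have length $\pi$.

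By the independence of the angles, $\mathcal L'$ has a unique shortest path from $v_-$ to $v_+$. Let $\ell$ be its length and $d_1,\dots,d_q$ the degrees of its interior vertices. For large $\kappa$ the solution on $\mathcal L'$ is a convergent sum over walks, and the transmission coefficient at a vertex of degree $d$ is $2/d$. Hence
$$M'_{+-}(\kappa)\sim-2\kappa e^{-\kappa\ell}\prod_{i=1}^q\frac2{d_i},\qquad\kappa\to+\infty.$$
So $\ell=\min\theta_j$ and all $d_i=2$. Remove this path from both graphs and repeat. After $m$ steps nothing but $v_\pm$ remains of $\mathcal L'$, since a further component would contribute a positive diagonal entry. Thus $p'$ is a corner with the same angles $\theta_j$.

\emph{The function $h$ is the identity.} Suppose that $h(z)=z+bz^{n+1}+\cdots$ with $b\ne0$, $n\ge1$. Put $\lambda_j=\pi/\theta_j$. For $x>0$ and $j\ge1$ we have $t_j=x^{\lambda_j}$ and $t'_j=h(x)^{\lambda_j}$. Apply Proposition \ref{feq} at $x=0$. For small $0<x<y$ it shows that
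$$\sum_{j\ge1}\log\frac{h(x)^{\lambda_j}-h(y)^{\lambda_j}}{x^{\lambda_j}-y^{\lambda_j}}$$
is a convergent series of monomials $x^\alpha y^\beta$, $\alpha,\beta\ge0$, with finitely many terms below any given degree. Set $x=\varepsilon e^\tau$, $y=\varepsilon$, and compare the coefficients of $\varepsilon^n$. We find that
$$b\sum_{j\ge1}\lambda_j\frac{e^{(\lambda_j+n)\tau}-1}{e^{\lambda_j\tau}-1}$$
is a finite sum of exponentials, hence entire in $\tau$. But $\lambda_1$ and the ratios $\lambda_j/\lambda_1$, $j\ge2$, are irrational. So the first term has a pole at $\tau=2\pi i/\lambda_1$ and the others do not. This contradiction shows that $h(z)=z$.

The isometry of the two cones now extends $F$ from page $0$. Lemma \ref{glue}(b) gives $p\in U$, contrary to our assumption.
\end{proof}

\section{The Beltrami equation and generic weldings}

\begin{proof}[Proof of Theorem \ref{gen}]
Both spaces are open subsets of Fr\'echet spaces, so Baire's theorem applies. Fix an edge $e$. Let $z_j$ map its $j$-th face conformally onto the upper half-plane, sending the ends of $e$ to $0,1$ and the third vertex to $\infty$. Then $z_j$ is a smooth chart up to the interior of $e$, and $t_j\in C(e)$ depends continuously on the metric \cite{Ah}.

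Fix a closed arc $J$ interior to $e$, an integer $C$, and one of the faces, numbered $0$. Let $\mathcal B$ be the set of elements for which \eqref{abel} holds on $J$ with
$$|f_j^{(n)}|\le C^{n+1}n!\ \text{ on }t_j(J)\ \text{ for all }j,n,\qquad|f_0'|\ge1/C\ \text{ on }t_0(J).$$
By Montel's theorem $\mathcal B$ is closed. Countably many such sets cover all elements having a degenerate edge point. It remains to show that $\mathcal B$ has no interior.

Suppose it has, take an interior element, and use its coordinate $z=z_0=x+iy$. Fix an interior point $x_0$ of $J$. Let $w$ be a small smooth real function on face $0$, supported near $x_0$ and vanishing for $y=0$. In case (1), replace the metric $e^\phi|dz|^2$ by $e^\phi|dz+w\,d\overline z|^2$. In case (2), add $w\nu$ to the immersion, where $\nu$ is the unit normal. The other faces are unchanged, and the new metric has Beltrami coefficient
$$\mu=\beta w+O(\|w\|_{C^1}^2)$$
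with $\beta$ smooth. In case (1), $\beta=1$. In case (2), $\beta$ vanishes only at umbilic points. A preliminary small perturbation, with $w=\varepsilon y^2$ near $x_0$, lets us assume that $\beta(x_0)\ne0$.

Choose $\chi\in C_c^\infty(\compl)$, equal to $1$ near $x_0$, with $\operatorname{supp}\chi\cap\real\subset J$ and with $\partial_{\overline z}\chi$ vanishing to infinite order on $\real$. Choose a bump function $\rho$, supported where $\chi=1$, with $\int_\real\beta\rho\,dx\ne0$. Take
$$w=N^{-k}\,y\,\rho(z)\cos Nx .$$
For a fixed large $k>4$ and all large $N$, the perturbed element lies in $\mathcal B$.

The new coordinate $\zeta$ solves $\partial_{\overline z}\zeta=\mu\,\partial_z\zeta$ and fixes $0,1,\infty$. On $\operatorname{supp}\chi$ it is uniformly bounded, and $\|\partial_z\zeta-1\|_{L^2}=O(\|\mu\|_\infty)$ there \cite{Ah}. By Stokes' theorem,
\begin{align*}
\int_\real\chi\,\zeta\,e^{iNx}dx&=2i\int_{y>0}\big(\chi\mu\,\partial_z\zeta+\zeta\,\partial_{\overline z}\chi\big)e^{iNz}\,dx\,dy\\
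&=2i\int_{y>0}\beta w\,e^{iNz}\,dx\,dy+O(N^{2-2k})\\
&=iN^{-k-2}\Big(\int_\real\beta\rho\,dx+o(1)\Big).
\end{align*}
On the other hand, $f_0(\zeta)=-\sum_{j\ge1}f_j(t_j)$ on $J$, where the $t_j$, $j\ge1$, are fixed smooth functions. Differentiating and using the bounds which define $\mathcal B$, we see that each derivative of $\zeta|_J$ is bounded independently of $N$. So the left side decays faster than every power of $N$, a contradiction.
\end{proof}

\end{document}
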